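\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmL}{Theorem~\ref{thm:lens}}
\newtheorem*{thmH}{Theorem~\ref{thm:hyp}}
\newtheorem*{corD}{Corollary~\ref{cor:disk}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Support norms of tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The support norm of a contact $3$-manifold measures the size of the smallest page of a supporting open book. We show that it is not bounded by any function of the Heegaard genus, even for Stein fillable contact structures.

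More precisely, a family of tight lens spaces has bounded support norm if and only if the corresponding cyclic quotient singularities have bounded multiplicity. Moreover, given a lower bound on the systole and an upper bound on the support norm, there are only finitely many tight closed hyperbolic contact manifolds. As an application, the genus of multisections with divides is unbounded on Weinstein domains of smooth bisection genus one.

The main ingredient is a structure theorem for sequences of tight open books with a fixed page.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Giroux~\cite{Gi02}, every contact structure on a closed $3$-manifold is supported by an open book. Etnyre and Ozbagci~\cite{EO08} used this to define numerical invariants of contact structures, among them the following.

\begin{defi}
The \textbf{support norm} $\sn(M,\xi)$ is the minimum of $-\chi(F)$ over the pages $F$ of all open books supporting $\xi$.
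\end{defi}

Two pages of an open book form a Heegaard surface of genus $1-\chi(F)$. Thus $\sn(M,\xi)+1$ is the contact analogue of the Heegaard genus $g(M)$, see~\cite{Oz11}, and
\[
\sn(M,\xi)\geq g(M)-1.
\]
Every explicit open book gives an upper bound on the support norm. A lower bound has to rule out all monodromies on pages of all genera, and few such bounds are available. The examples of large support norm in~\cite{BO11} come from the above inequality, and the minimal open books found in~\cite{Jo11} realize the Heegaard genus. Ozbagci~\cite{Oz11} showed that the inequality is strict for lens spaces that are not circle bundles. Planar pages are more accessible. For instance, Farkas~\cite{Fa26} determined the smallest planar pages for several families of tight contact structures on $L(p,1)$. However, the smallest planar page need not realize the support norm~\cite{BE09}, even in the tight case~\cite{EL10}.

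These results leave open whether the support norm of a tight contact structure is controlled by the Heegaard genus, and in particular whether it is bounded on tight lens spaces. We answer both questions in the negative.

\subsection{Lens spaces}
For coprime $p>q\geq1$ we write
\[
\frac pq=a_1-\cfrac{1}{a_2-\cfrac{1}{\dots-\cfrac1{a_k}}},\quad a_i\geq2,
\qquad\text{and}\qquad m(p,q):=2+\sum_{i=1}^k(a_i-2).
\]
The number $m(p,q)$ is the multiplicity of the cyclic quotient singularity with link $L(p,q)$. Our main result is the following.

\begin{thmL}
Let $\xi_n$ be a tight contact structure on $L(p_n,q_n)$. Then the sequence $\sn\big(L(p_n,q_n),\xi_n\big)$ is bounded if and only if the sequence $m(p_n,q_n)$ is bounded.
\end{thmL}

All these contact manifolds are Stein fillable and planar, and they have Heegaard genus one. Since $m(p,1)=p$, the support norms of the tight contact structures on $L(p,1)$ tend to infinity with $p$. Our proof is by compactness and gives no rate of growth.

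\begin{ques}
Does the support norm of a tight lens space grow linearly in $m(p,q)$?
\end{ques}

\subsection{Hyperbolic manifolds}
The systole of a closed hyperbolic manifold is the length of its shortest closed geodesic.

\begin{thmH}
For every $k$ and every $\varepsilon>0$ there are only finitely many tight contact manifolds $(M,\xi)$ such that $\sn(M,\xi)\leq k$ and $M$ is hyperbolic with systole at least $\varepsilon$.
\end{thmH}

Both theorems fail without tightness, since all manifolds of a given Heegaard genus have open books with one and the same page, see Proposition~\ref{prop:smooth}.

\subsection{Further results}
Islambouli and Starkston~\cite{IS23} introduced multisections with divides of Weinstein $4$-manifolds. Their classification in genus one shows that these can require a larger genus than smooth multisections do. We show that the difference can be arbitrarily large. Let $D_p$ be the disk bundle over $S^2$ with Euler number $-p$. It has a smooth bisection of genus one.

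\begin{corD}
For every $k$ and all sufficiently large $p$, no Weinstein structure on $D_p$ has a multisection with divides of genus at most $k$, and $D_p$ has no positive allowable Lefschetz fibration with at most $k$ critical points.
\end{corD}

All these results follow from Theorem~\ref{thm:structure}, whose proof goes as follows. Open books with a fixed page arise from one manifold by cutting along a surface and regluing. Whenever the gluing maps move a curve only a bounded distance in the curve graph, we can trade the surface for finitely many simpler ones. If we end up with annuli only, the manifolds are Dehn fillings of a fixed manifold. Otherwise, tightness forces the remaining surfaces to be incompressible, and their boundaries give rise to short geodesics.

\section*{Conventions}
We assume familiarity with convex surfaces as in~\cite{Ho00} and with basic $3$-manifold topology. All $3$-manifolds are oriented. Contact manifolds are closed and connected, with positive and coorientable contact structures. The lens space $L(p,q)$ is $(-p/q)$-surgery on the unknot.

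A \textbf{curve} on a surface is a simple closed curve that is not null-homotopic. A subsurface is \textbf{essential} if it is compact, connected, $\pi_1$-injective and not a disk. The mapping class group $\Mod(W)$ fixes $\partial W$ pointwise. If $\chi(W)<0$ and $W$ is not a pair of pants, then $d$ denotes the distance in the curve graph of $W$, whose vertices are the non-peripheral curves. For the one-holed torus and the four-holed sphere this is the Farey graph. The curve graph is connected and Gromov hyperbolic~\cite{MM99}, and it has finitely many $\Mod(W)$-orbits of edges. We write $\Delta$ for the intersection number of slopes on a torus.

\section{Consequences of tightness}

We call a framed knot in $(M,\xi)$ \textbf{realizable} if it is isotopic to a Legendrian knot with its contact framing. A curve on an embedded surface always carries the surface framing.

\subsection{Curves on pages}
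Part (2) of the next proposition is the familiar fact that a Stallings twist curve forces overtwistedness, cf.~\cite{Ya07}.

\begin{prop}\label{prop:page}
Let $F$ be a page of an open book supporting a tight contact manifold $(M,\xi)$.
\begin{enumerate}
\item Every curve on $F$ is realizable.
\item No curve on $F$ bounds an embedded disk in $M$ that induces the surface framing.
\item If $W\subset\operatorname{int}F$ is an essential subsurface with $\chi(W)<0$, then no compact submanifold $J\subset M$ is bounded by the union of $W$ and some annuli.
\end{enumerate}
\end{prop}

\begin{proof}
The union $\Sigma$ of $F$ with a second page can be taken to be convex with dividing set $\partial F$~\cite{Gi02,To00}. A multicurve disjoint from the dividing set is non-isolating if every component of its complement in $\Sigma$ meets the dividing set. Such a multicurve can be made Legendrian, with contact framing equal to the surface framing. Moreover, $\Sigma$ can be folded along a non-isolating curve, which adds two dividing curves parallel to it~\cite[Theorem~3.7 and Section~5.3]{Ho00}.

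Let $C\subset\operatorname{int}F$ be a union of disjoint curves. Choose a maximal family $\mathcal P$ of disjoint, non-parallel curves in $\operatorname{int}F\setminus C$. We first fold along those members of $\mathcal P$ that do not separate $\Sigma$. A component of $C$ that separates $\Sigma$ cuts off a subsurface of $F$ of positive genus, and this subsurface now contains dividing curves. So each single component of $C$ is non-isolating, and we can fold along parallel copies on both of its sides. Then $C$ is non-isolating and we make it Legendrian. This proves (1). Part (2) follows, since a tight manifold contains no Legendrian unknot with $\tb=0$.

For (3) we take $C=\partial W$ and trivialize $\xi|_C$ by the tangent vector of $C$. The negative region of $W$ consists of annuli, so the relative Euler number of $\xi$ on $W$ is $\pm\chi(W)$. Each annulus $A$ of $\partial J\setminus\operatorname{int}W$ has Legendrian boundary with $\tb=0$. The inequality $\tb+|\rot|\leq-\chi(A)=0$ of~\cite{El92} shows that the relative Euler number on $A$ vanishes. Hence $\langle e(\xi),[\partial J]\rangle\neq0$, although $\partial J$ is null-homologous.
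\end{proof}

\subsection{Tame slopes}
Let $(M_n,\xi_n)$ be a sequence of tight contact manifolds, and let $T$ be a fixed torus with an embedding into each $M_n$. The slopes on $T$ are the vertices of the Farey tessellation. Let $\mathcal G_n$ be the graph whose vertices are the Farey triangles, where two triangles are joined if they share an edge or if they share a vertex that is realizable in $(M_n,\xi_n)$.

\begin{defi}
A sequence of slopes $s_n$ on $T$ is \textbf{tame} if each $s_n$ is a vertex of a triangle whose distance in $\mathcal G_n$ from some fixed triangle is bounded independently of $n$.
\end{defi}

Constant sequences are tame. We need three further facts.

\begin{lem}\label{lem:tame}
Let $f$ be a fixed slope on $T$.
\begin{enumerate}
\item If $f$ is realizable for all $n$ and $\Delta(s_n,f)=1$, then $(s_n)$ is tame.
\item If $(s_n)$ is a tame sequence of distinct slopes with $\Delta(s_n,f)=1$, then $f$ is realizable for all large $n$.
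\item If $T$ is a Heegaard torus of $M_n=L(p_n,q_n)$ and both sequences of meridians are tame, then $m(p_n,q_n)$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the slope $s_n$ lies in a triangle with vertex $f$, and any two such triangles are joined in $\mathcal G_n$.

The triangles with a given vertex form a line in the tree dual to the tessellation. For (2), consider the nearest point projection onto the line of $f$. It sends the line of any other vertex to a point or an edge. So it is $1$-Lipschitz on $\mathcal G_n$ whenever $f$ is not realizable. Since the projections of the triangles containing $s_n$ leave every bounded set, this happens for only finitely many $n$.

For (3), fix $n$ and choose coordinates in which the meridians are $-p/q$ and $0$. If a slope is realizable, we can make $T$ convex relative to a Legendrian curve of this slope, which is then the dividing slope. So it lies in the interval $I=(-p/q,0)$~\cite[Section~4.6]{Ho00}. The triangles crossed by the geodesic from $-p/q$ to $0$ form a segment $\lambda$ of the dual tree. Their vertices in $\overline I$ form the shortest Farey path $v_0=-p/q,v_1,\dots,v_m=0$ in $\overline I$. Each step of this path lowers the last entry of the continued fraction by one, and hence $m=m(p,q)$.

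For a triangle $\delta$, let $j(\delta)$ be the least $j$ such that $v_j$ is a vertex of the projection of $\delta$ to $\lambda$. If two triangles share an edge or a vertex in $I$, their projections are equal or have a common vertex $v_j$. Thus $j$ is $1$-Lipschitz on $\mathcal G_n$. It takes the value $0$ on triangles containing $v_0$ and the value $m-1$ on triangles containing $v_m$. So $m$ is bounded.
\end{proof}

\section{Surfaces in hyperbolic manifolds}

In this section we state the results from hyperbolic geometry that we use, and we prove one counting lemma. We identify a cusped hyperbolic manifold $Y$ of finite volume with the complement of the cusps of its $\varepsilon_0$-thin part, for a fixed small $\varepsilon_0$. The length $\ell(s)$ of a slope is measured in the Euclidean metric on $\partial Y$. The shortest slope on each boundary torus then has a universal length, so the area of the torus is bounded from below. Any two slopes on a boundary torus $T$ satisfy
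\begin{equation}\label{eq:area}
\Delta(s,s')\operatorname{area}(T)\leq\ell(s)\,\ell(s').
\end{equation}
The length in $Y$ of a curve on a surface is its translation length, which is zero for parabolics.

\begin{itemize}
\item[(H1)] If $S$ is a compact surface with $\chi(S)<0$ and $(S,\partial S)\to(Y,\partial Y)$ is $\pi_1$-injective, then its boundary slopes have length at most $6|\chi(S)|$~\cite{Ag00,La00}.
\item[(H2)] Filling some cusps of $Y$ along slopes of length greater than $2\pi$ gives a negatively curved manifold, in which the remaining boundary tori are $\pi_1$-injective~\cite{BH96}. Suppose that the manifolds $Y_n$ have a fixed positive number of cusps, and that all of these are filled along slopes with $\ell(s)^2/\operatorname{area}(T)\to\infty$. Then the fillings are eventually hyperbolic, and their systoles tend to zero~\cite{HK08}. By~\eqref{eq:area}, with $s'$ the shortest slope, it suffices that $\ell(s)\to\infty$.
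\item[(H3)] Let $(W,\partial W)\to(Y,\partial Y)$ be $\pi_1$-injective. For $L$ large in terms of $W$, the curves of length at most $L$ in $Y$ form a non-empty quasiconvex subset of the curve graph, with a constant depending only on $W$ and $L$~\cite[Theorem~3.1]{Mi01}.
\end{itemize}

A \textbf{pared manifold} $(R,P)$ is a compact irreducible $3$-manifold $R$ with a union $P\subset\partial R$ of incompressible annuli and tori. One requires that every non-cyclic abelian subgroup of $\pi_1R$ is conjugate into $P$, and that every $\pi_1$-injective annulus with boundary in $P$ is homotopic into $P$ as a map of pairs. Suppose that the free boundary $E=\overline{\partial R\setminus P}$ is incompressible. Then $(R,P)$ has a characteristic submanifold $\Omega\supset P$. It consists of $I$-bundles, solid tori and thickened tori, and $\Omega\cap E$ is a union of essential subsurfaces~\cite{JS79,Joh79}, see also~\cite[Chapter~5]{CM04}. It has the following properties.

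\begin{itemize}
\item[(C1)] Every $\pi_1$-injective map of an annulus into $(R,E)$ that is not homotopic into $E$ is homotopic into $\Omega$, both as maps of pairs.
\item[(C2)] Let $R'$ be a component of $\overline{R\setminus\Omega}$. Consider the discrete faithful representations $\pi_1R\to\mathrm{PSL}_2(\mathbb C)$ that are parabolic on $P$. Up to conjugation, their restrictions to $\pi_1R'$ lie in a compact set.
\end{itemize}

Property (C2) is Thurston's relative compactness theorem~\cite{Th98,MS88}. See~\cite[Section~2]{BBCM20} for a discussion in the pared setting.

Let $b$ be a boundary component of a surface $W$ with $\chi(W)<0$ that is not a pair of pants. By a \textbf{$b$-arc} we mean an isotopy class of essential simple arcs with both ends on $b$. For a $b$-arc $\alpha$, let $\widehat\alpha$ be a non-peripheral boundary curve of a regular neighborhood of $\alpha\cup b$. The next lemma adapts an argument of Futer and Schleimer~\cite{FS14}.

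\begin{lem}\label{lem:arcs}
Let $W\subset Y$ be such a surface, connected, oriented, properly embedded and incompressible, with $b$ on the boundary torus $T$. Suppose that some slope on $T$ other than that of $b$ has length at most $\ell$. For $L$ as in (H3) there are constants $K$ and $A$, depending only on $W$, $L$ and $\ell$, and a set $\mathcal A$ of $b$-arcs with the following properties.
\begin{enumerate}
\item The arcs in $\mathcal A$ lie in at most $A$ homotopy classes of arcs in $(Y,T)$.
\item Consider a geodesic in the curve graph between two curves of length at most $L$. Each of its vertices is within distance $K$ of a parabolic curve or of a curve $\widehat\alpha$ with $\alpha\in\mathcal A$.
\end{enumerate}
\end{lem}

\begin{proof}
A lift of a $b$-arc joins two horoballs covering the cusp at $T$. They are distinct, because the two conjugates of $b$ at the ends of the arc do not commute. Put $B=2\log(2\pi|\chi(W)|/\varepsilon_0)$, and let $\mathcal A$ be the set of $b$-arcs for which these horoballs have distance at most $B$.

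Place one horoball at height one in the upper half-space. The horoballs within distance $B$ of it have Euclidean diameter at least $e^{-B}$, so their centers are at least $e^{-B}$ apart. By (H1) and~\eqref{eq:area}, the area of $T$ is at most $6|\chi(W)|\ell$. This bounds the number of these horoballs modulo $\pi_1T$ and proves (1).

By (H3), it suffices to prove (2) for a non-parabolic curve $\gamma$ of length at most $L$. Take a pleated surface realizing $\gamma$. In its hyperbolic metric, the cusp at $b$ bounded by a horocycle of length $\varepsilon_0$ maps into the cusp at $T$. We expand it until it touches itself. Since the surface has area $2\pi|\chi(W)|$, this produces a simple geodesic $b$-arc $\alpha$ with length at most $B$ outside the original cusp. So $\alpha\in\mathcal A$. By the collar lemma, the number of intersections of $\alpha$ with $\gamma$ is bounded in terms of $B$ and $L$. Hence $d(\gamma,\widehat\alpha)$ is bounded.
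\end{proof}

\section{Open books with a fixed page}

Throughout this section, $(M_n,\xi_n)$ is a sequence of tight contact manifolds such that $M_n$ is irreducible, $M_n\neq S^3$, and $\pi_1M_n$ does not contain $\Z^2$.

We call a compact submanifold $Q\subset M_n$ \textbf{full} if it is diffeomorphic to the connected sum of $M_n$ with some number (possibly zero) of solid tori. Every torus in $Q$ is compressible and separating. A sphere in $Q$ separates it into two sides, of which exactly one contains the summand $M_n$. That side does not embed in a ball, so the other side lies in the ball bounded by the sphere in $M_n$. Replacing the other side by this ball gives another full submanifold. We refer to this as \textbf{capping} the sphere.

\begin{thm}\label{thm:structure}
Suppose that $\sn(M_n,\xi_n)$ is bounded. After passing to a subsequence, one of the following holds.
\begin{enumerate}
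\item There is a compact manifold $N$, whose boundary is a possibly empty union of tori, such that a full submanifold of each $M_n$ is obtained by filling some of these tori along tame sequences of slopes.
\item The manifolds $M_n$ are hyperbolic, and their systoles tend to zero.
\end{enumerate}
\end{thm}

The proof uses the following intermediate objects.

\begin{defi}
A \textbf{system} consists of a compact connected $3$-manifold $N$, a compact oriented surface $W$ and, for each $n$, a decomposition
\[
Q_n=N\cup\big(W\times[-1,1]\big)\cup V_1\cup\dots\cup V_r
\]
of a full submanifold $Q_n\subset M_n$, subject to the following conditions.
\begin{itemize}
\item The product $W\times[-1,1]$ and the solid tori $V_j$ are disjoint and lie in the interior of $Q_n$. The closure of their complement is identified with $N$.
\item The tori $\partial V_j$, the surfaces $W^\pm=W\times\{\pm1\}$ and the parametrized annuli $\partial W\times[-1,1]$ in $\partial N$ do not depend on $n$. The diffeomorphism $\theta_n\colon W^-\to W^+$ given by the product structure may depend on $n$.
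\item Each component $W_i$ of $W$ has $\chi(W_i)<0$ and is isotopic in $M_n$ to an essential subsurface of a page of an open book supporting $\xi_n$.
\item The meridians of each $V_j$ form a tame sequence.
\end{itemize}
\end{defi}

A component of genus $g$ with $b$ boundary curves is given the weight $3g+b$. The \textbf{complexity} of a system is the list of these weights in decreasing order, together with $r$. We compare the lists lexicographically and use $r$ to break ties. This is a well-ordering. A system is \textbf{minimal} if no subsequence has a system of smaller complexity. Minimality is inherited by subsequences.

\begin{lem}\label{lem:cut}
In a minimal system no component $W_i$ is a pair of pants. Moreover, $d(c^+,\theta_nc^-)\to\infty$ for all non-peripheral curves $c^\pm\subset W_i^\pm$.
\end{lem}

\begin{proof}
Put $\psi_n=\theta_n\theta_1^{-1}\in\Mod(W_i)$. Gluing with $\theta_n$ amounts to gluing with $\theta_1$, cutting along $W_i$ and regluing by $\psi_n$. Regluing by a product amounts to regluing by its factors along parallel copies of $W_i$. So suppose that $\psi_n$ is a product of fixed length, in which each factor is either independent of $n$ or supported in a fixed union of disjoint essential subsurfaces. Then we can replace $W_i$ by these subsurfaces, placed on distinct levels of $W_i\times[-1,1]$. The new exterior is again independent of $n$.

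If $W_i$ is a pair of pants, then $\psi_n$ is supported in three annuli. A neighborhood of each annulus is a solid torus whose meridian meets the surface framing once. These meridians are tame by Proposition~\ref{prop:page}(1) and Lemma~\ref{lem:tame}(1). So we can trade $W_i$ for three solid tori, contradicting minimality.

Now suppose that $d(c^+,\theta_nc^-)$ is bounded along a subsequence. There are finitely many orbits of oriented curves and of pairs of adjacent oriented curves. Following a path of bounded length from $c^+$ to $\psi_n\theta_1c^-$, we can therefore write $\psi_n$ as a product of bounded length, in which each factor lies in a fixed finite set or fixes one of finitely many oriented curves. On a further subsequence the pattern of the factors is constant. A mapping class fixing an oriented non-peripheral curve is supported in the complement of that curve. The components of this complement have negative Euler characteristic and smaller weight than $W_i$. This again contradicts minimality.
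\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
After stabilizing and passing to a subsequence, all $\xi_n$ are supported by open books with the same page, of negative Euler characteristic. This page, slightly shrunk, is a system with $Q_n=M_n$ and $r=0$. Hence some subsequence has a minimal system. If $W=\emptyset$, we are in case (1). We assume $W\neq\emptyset$ and deduce (2).

\smallskip
\emph{Step 1: a pared manifold.}
Suppose that $N$ contains an essential sphere. On a subsequence, the summand $M_n$ lies on the same side of it for all $n$. Capping the sphere does not increase the complexity, and it lowers the number of prime summands of $N$. So we may assume that $N$ is irreducible. The surfaces $W^\pm$ are incompressible in $N$ by Proposition~\ref{prop:page}(2). The boundary tori are incompressible because $N$ is not a solid torus.

Let $P_0\subset\partial N$ be the union of $\partial W\times[-1,1]$ and the boundary tori. Choose a maximal family of disjoint, pairwise non-parallel incompressible tori and annuli in $N$, such that the annuli have boundary in $\partial W\times(-1,1)$ and no member is parallel into $P_0$. Remove an open neighborhood of this family from $N$. Let $R$ be the union of the remaining components that meet $E=W^+\cup W^-$, and put $P=\overline{\partial R\setminus E}$. By maximality and the annulus and torus theorems, each component of $(R,P)$ is pared, with incompressible free boundary.

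Gluing $W^-$ to $W^+$ by $\theta_n$ turns $R$ into a manifold with torus boundary. It embeds in $Q_n$ as the union of $R$ with $(W\setminus\text{collar})\times[-1,1]$. We fix a component $Y_n$ of it. From now on $R$, $P$ and $E$ denote the parts belonging to $Y_n$, and $W_i$ is always a component of $W$ that lies in $Y_n$. The manifold $Y_n$ is irreducible, and each $W_i$ is incompressible in it.

\smallskip
\emph{Step 2: $I$-bundles.}
Let $\Omega$ be the characteristic submanifold of $(R,P)$. Suppose that a component $J$ of $\Omega$ contains a whole component of $E$ up to a collar, say $W_i^+$. Then $J$ is an $I$-bundle. By Proposition~\ref{prop:page}(3) it is not twisted, so it is a product with one end $W_i^+$. Every element of $\Mod(W_i^+)$ extends as a product over $J$, and then by the identity over $N$. We may change the identifications of $N$ by these diffeomorphisms.

If the other end of $J$ does not lie in $W_i^-$, we can use them to make $\theta_n|_{W_i^-}$ independent of $n$. Then $W_i\times[-1,1]$ can be added to $N$, contradicting minimality. So the other end is an essential subsurface of $W_i^-$ homeomorphic to $W_i$, and hence is all of $W_i^-$ up to a collar. Since $(R,P)$ is pared, it follows that $R$ is a product. We are thus in one of two cases.

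\begin{itemize}
\item \emph{The fibered case.} The manifold $Y_n$ is the mapping torus of a diffeomorphism $\varphi_n$ of $W_i$.
\item \emph{The general case.} Each $W_i^\pm$ contains a non-peripheral curve $c_i^\pm$ disjoint from $\Omega$.
\end{itemize}

\smallskip
\emph{Step 3: $Y_n$ is hyperbolic for large $n$.}
In the fibered case, suppose that there are curves $c_n$ with $d(c_n,\varphi_nc_n)$ bounded along a subsequence. The diffeomorphisms from Step 2 conjugate $\varphi_n$, so on a further subsequence we can make $c_n$ constant. This contradicts Lemma~\ref{lem:cut}. Hence the minimal displacement of $\varphi_n$ in the curve graph tends to infinity. By Gromov hyperbolicity, so does its stable translation length. In particular, $\varphi_n$ is eventually pseudo-Anosov, and then $Y_n$ is hyperbolic~\cite{Th82}.

In the general case, consider an incompressible torus in $Y_n$ that meets $W$ minimally. By (C1), every intersection curve on $W_i$ is homotopic into $\Omega$ on both sides. So it can be made disjoint from $c_i^+$, and also from $\theta_nc_i^-$. For large $n$, Lemma~\ref{lem:cut} forces it to be peripheral. Since $(R,P)$ is pared, each piece of the torus is then parallel into $P$, and the torus is boundary parallel. Moreover, $Y_n$ is not Seifert fibered, since otherwise the $W_i$ would be horizontal and $R$ would be an $I$-bundle. Thus $Y_n$ is hyperbolic~\cite{Th82}.

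\smallskip
Let $T$ be a boundary torus of $Y_n$. Either it lies in $\partial Q_n$, or it cuts off a submanifold $U_T\subset Q_n$ on the side opposite to $Y_n$. We call $T$ \emph{filled} if it compresses in $U_T$. After passing to a subsequence, this does not depend on $n$. For a filled torus, $U_T$ is the connected sum of a solid torus and some manifold $Z_T$. We denote the meridian of this solid torus by $s_n$. In the next two steps we show that $\ell(s_n)\to\infty$. We assume to the contrary that $\ell(s_n)$ is bounded along a subsequence, and we pass to it.

\smallskip
\emph{Step 4: $T$ meets some $W_i$.}
By Proposition~\ref{prop:page}(2), the slope $s_n$ is not that of $\partial W_i$. So Lemma~\ref{lem:arcs} applies, with constants independent of $n$.

In the fibered case no non-peripheral curve is parabolic, and two $b$-arcs that are homotopic in $(Y_n,T)$ differ by a power of $\varphi_n$. Take a curve $c$ of length at most $L$. For large $j$, a geodesic from $c$ to $\varphi_n^jc$ contains $A+1$ vertices spaced at distance $2K+2$. They give $A+1$ distinct arcs in $\mathcal A$. Two of these have the form $\alpha$ and $\varphi_n^k\alpha$ with $k\neq0$. Thus $d(\widehat\alpha,\varphi_n^k\widehat\alpha)$ is bounded in terms of $A$ and $K$. This bounds the stable translation length of $\varphi_n$, contradicting Step 3.

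In the general case, the curves $c_i^+$ and $\theta_nc_i^-$ have bounded length in $Y_n$ by (C2). We use that short curves outside the characteristic submanifold stay distinct in the ambient manifold, an idea that also appears in~\cite{BBCM20}. The group $\pi_1Y_n$ acts on the tree whose edges are the lifts of the components of $W$ to the universal cover. Call a non-peripheral curve in $W_i$ \emph{annular} if the corresponding element fixes a second edge besides its own lift of $W_i$. It then fixes an adjacent edge, and this gives an annulus as in (C1). Hence an annular curve has distance at most one from $c_i^+$ or from $\theta_nc_i^-$.

A parabolic curve is annular. Indeed, it commutes with a subgroup $\Z^2$, and this subgroup cannot fix an edge, since edge groups are free.

Next, suppose that a $b$-arc $\alpha$ is homotopic in $(Y_n,T)$ to a different $b$-arc. Then the two horospheres joined by a lift of $\alpha$ both meet a second lift of $W_i$. The curves of $\partial W$ on $T$ are parallel, so the conjugates of $b$ at the two ends of $\alpha$ preserve this second lift. They generate a group containing $\widehat\alpha$, and hence $\widehat\alpha$ is annular.

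It follows that $\widehat\alpha$ is annular for all but at most $A$ arcs $\alpha\in\mathcal A$. By Lemma~\ref{lem:arcs}(2), a geodesic from $c_i^+$ to $\theta_nc_i^-$ is covered by $A+2$ balls of radius $K+1$. So its length is bounded, contradicting Lemma~\ref{lem:cut}.

\smallskip
\emph{Step 5: $T$ is a torus component of $P$.}
We first arrange that $s_n$ is constant.

Suppose that $R$ contains an embedded incompressible annulus from a slope $a$ on $T$ to a curve in $E$. This curve is non-peripheral, since $(R,P)$ is pared. Cutting $E$ along it and applying (H1), we see that $\ell(a)$ is bounded. By~\eqref{eq:area}, so is $\Delta(s_n,a)$. Thus the $s_n$ take only finitely many values up to Dehn twists along $a$. These twists are induced by twisting $N\setminus\operatorname{int}U_T$ along the annulus, which does not affect $\partial W\times[-1,1]$ or the other tori. After changing the identifications of $N\setminus\operatorname{int}U_T$ accordingly, $s_n$ is constant on a subsequence.

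If there is no such annulus, the component of $\Omega$ containing $T$ is a collar, and the adjacent component $R'$ of $\overline{R\setminus\Omega}$ has non-abelian fundamental group. By (C2) we may assume that the holonomies of $\pi_1R'$ converge. The limit is discrete and faithful. Normalize so that $\pi_1T$ fixes $\infty$, and pick $g\in\pi_1R'\setminus\pi_1T$. The lower left matrix entries $z_n$ of $g$ converge to a non-zero number. An embedded cusp has height at least $1/|z_n|$, so two fixed generators of $\pi_1T$ have bounded length. By~\eqref{eq:area} the $s_n$ take finitely many values, and again $s_n$ is constant on a subsequence.

The manifold $Z_T$ is a connected summand of $Q_n$. If it had $M_n$ as a summand for infinitely many $n$, then $U_T$ would be full for these $n$. The part of the system inside $U_T$ would be a system of smaller complexity, because it omits the $W_i$. So for large $n$ we can cap the sphere splitting off $Z_T$, which replaces $U_T$ by a solid torus with meridian $s_n$. Since $s_n$ is constant, this solid torus can be added to $N\setminus\operatorname{int}U_T$, and we obtain a new system. The torus $T$ is incompressible in $N$ but compressible in $U_T$, so $U_T$ contained a component of $W$ or some $V_j$. Hence the complexity has dropped, a contradiction.

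\smallskip
\emph{Step 6: conclusion.}
Let $\widehat Y_n$ be the Dehn filling of $Y_n$ along the slopes $s_n$ of all filled tori. The union of $\widehat Y_n$ with the remaining pieces $U_T$ is a connected summand of $Q_n$. If some boundary torus of $Y_n$ were not filled, then by (H2) it would be $\pi_1$-injective in $Q_n$ for large $n$, which is impossible. So $\widehat Y_n$ is closed. By (H2), it is eventually hyperbolic, with systole tending to zero. Being a closed prime summand of $Q_n$, it is $M_n$.
\end{proof}

\section{Upper bounds on support norms}

We record two upper bounds, both of which follow quickly from known constructions. The first is the easy half of Theorem~\ref{thm:lens}, cf.~\cite{Sc07}.

\begin{prop}\label{prop:planar}
Every tight contact structure $\xi$ on $L(p,q)$ satisfies
\[
\sn\big(L(p,q),\xi\big)\leq m(p,q)-2.
\]
\end{prop}

\begin{proof}
By~\cite{Ho00,DG04}, $\xi$ is obtained by Legendrian surgery on knots $K_1,\dots,K_k$. Here $K_0$ is the unknot with $\tb=-1$, and $K_i$ is a push-off of $K_{i-1}$ stabilized $a_i-2$ times. Start with $K_0$ as the core of the positive Hopf band. Each stabilization of a knot is realized on the page by a positive stabilization of the open book that adds one hole. The resulting page is planar with $m(p,q)$ boundary components, and the surgery changes only the monodromy.
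\end{proof}

The second shows that our lower bounds are not topological.

\begin{prop}\label{prop:smooth}
For every $g$ there is a surface $F_g$ such that every closed $3$-manifold of Heegaard genus $g$ has an open book with page $F_g$.
\end{prop}

\begin{proof}
Let $S$ be the genus $g$ Heegaard surface of $S^3$ with an open disk removed. By a theorem of Lyon~\cite{Ly80}, $S$ lies in a page $F_g$ of an open book of $S^3$. Every manifold of Heegaard genus $g$ is obtained by cutting $S^3$ along $S$ and regluing by an element of $\Mod(S)$. This operation changes only the monodromy.
\end{proof}

\section{Lower bounds on support norms}

\subsection{Hyperbolic manifolds}

\begin{thm}\label{thm:hyp}
For every $k$ and every $\varepsilon>0$ there are only finitely many tight contact manifolds $(M,\xi)$ such that $\sn(M,\xi)\leq k$ and $M$ is hyperbolic with systole at least $\varepsilon$.
\end{thm}

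\begin{proof}
A closed hyperbolic manifold carries only finitely many tight contact structures~\cite{CGH09}. So if the theorem fails, there is a sequence of examples with pairwise distinct $M_n$. A subsequence satisfies alternative (1) of Theorem~\ref{thm:structure}. A full submanifold of $M_n$ can be filled to give $M_n$, so all $M_n$ are Dehn fillings of $N$. Simplicial volume does not increase under Dehn filling, and hence the volumes of the $M_n$ are bounded. But there are only finitely many closed hyperbolic manifolds with bounded volume and systole at least $\varepsilon$~\cite[Chapters~5 and~6]{Th79}.
\end{proof}

\begin{ex}
Let $\varphi$ be a pseudo-Anosov diffeomorphism of a closed surface of genus $g$, and let $M_n$ be the mapping torus of $\varphi^n$. Then $M_n$ has Heegaard genus at most $2g+1$ and carries tight contact structures~\cite{ET98}. Since $M_n$ covers $M_1$, its systole is bounded from below. So $\sn(M_n,\xi_n)\to\infty$ for every choice of tight contact structures $\xi_n$.
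\end{ex}

\subsection{Lens spaces}

\begin{thm}\label{thm:lens}
Let $\xi_n$ be a tight contact structure on $L(p_n,q_n)$. Then the sequence $\sn\big(L(p_n,q_n),\xi_n\big)$ is bounded if and only if the sequence $m(p_n,q_n)$ is bounded.
\end{thm}

Write $M_n=L(p_n,q_n)$. We need to understand the Dehn fillings in Theorem~\ref{thm:structure}(1). For the induction we allow manifolds $N_n$ that embed in $M_n$ only after removing finitely many balls. Framed knots and their isotopies can be kept away from these balls, so realizability and tameness still make sense in $N_n$. All spheres and tori in such an $N_n$ are separating.

\begin{lem}\label{lem:fillings}
Let $N$ be a compact connected manifold whose boundary consists of tori. Let $N_n$ be obtained by filling $r$ of them. Suppose that $N_n$ embeds in $M_n$ after removing finitely many balls, and that the filling slopes are tame. Then the following statements hold on a subsequence.
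\begin{enumerate}
\item If a boundary torus compresses in every $N_n$, then its compressing slopes are tame.
\item If $M_n$ is a connected summand of $N_n$ for every $n$, then $m(p_n,q_n)$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
We pass to subsequences without further mention. Note that a Heegaard torus of a summand as in (2) is mapped to a Heegaard torus of $M_n$, with the same meridians.

We use induction on $r$. For $r=0$ the manifolds $N_n$ are constant and the claims are clear. We can treat the prime summands of $N$ separately, so we assume that $N$ is irreducible. If $N$ is a solid torus, Lemma~\ref{lem:tame}(3) applies. Otherwise $\partial N$ is incompressible. For fixed $r$ we use a second induction, on the maximal number of disjoint, non-parallel essential tori in $N$.

Suppose that an essential torus $T$ splits $N$ into $N'$ and $N''$, with corresponding fillings $N'_n$ and $N''_n$. If $T$ is incompressible in both of these, then spheres and compressing disks in $N_n$ can be made disjoint from $T$. The claims then follow from those for $N'$ and $N''$. Otherwise we may assume that $T$ compresses in $N'_n$. Then at least one of the $r$ tori belongs to $N'$, and the compressing slopes on $T$ are tame by induction. The manifold $N_n$ is the connected sum of a summand of $N_n'$ and the filling of $N_n''$ along these slopes. The latter is a tame filling of at most $r$ boundary tori of $N''$, so the claims follow by induction.

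It remains to treat manifolds $N$ without essential tori. Suppose that $N$ is hyperbolic. If one of the filling slopes is constant along a subsequence, we add that solid torus to $N$ and lower $r$. If not, $N_n$ is hyperbolic for large $n$~\cite{Th79}, and there is nothing to prove.

If $N$ is not hyperbolic, it is obtained from $B\times S^1$, with $B$ a pair of pants, by constant Dehn fillings. So it suffices to treat $N=B\times S^1$, which we do without induction. Let $T_1,T_2,T_3$ be the boundary tori and let $f$ be the fiber slope. If all filling slopes have $\Delta\geq2$ with $f$, then $N_n$ is irreducible, has incompressible boundary and is not a lens space. So we may assume that $T_1$ is filled along slopes $s_n$ with $\Delta(s_n,f)\leq1$.

If $s_n=f$, then filling $T_1$ gives the connected sum of two solid tori, bounded by $T_2$ and $T_3$, each with meridian $f$. Thus (1) is clear, and (2) follows from Lemma~\ref{lem:tame}(3).

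If $\Delta(s_n,f)=1$, then filling $T_1$ gives a product region between $T_2$ and $T_3$. The resulting identification $h_n\colon T_2\to T_3$ preserves $f$ and preserves realizability, so it is an isometry between the graphs $\mathcal G_n$ of the two tori. We may assume that the $s_n$ are all equal or all distinct. In the first case $h_n$ is constant. In the second case $f$ is realizable by Lemma~\ref{lem:tame}(2), so all triangles with vertex $f$ are adjacent in $\mathcal G_n$. In both cases $h_n$ takes tame sequences to tame sequences, and so does its inverse. This proves (1), and (2) follows from Lemma~\ref{lem:tame}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
If $m(p_n,q_n)$ is bounded, then so is the support norm, by Proposition~\ref{prop:planar}. Conversely, suppose that the support norm is bounded and that $m(p_n,q_n)\to\infty$ along a subsequence. Lens spaces are not hyperbolic, so a further subsequence satisfies alternative (1) of Theorem~\ref{thm:structure}. This contradicts Lemma~\ref{lem:fillings}(2).
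\end{proof}

\section{Disk bundles and Legendrian unknots}

We close with two applications of Theorem~\ref{thm:lens} to $L(p,1)=\partial D_p$.

\begin{cor}\label{cor:disk}
For every $k$ and all sufficiently large $p$, no Weinstein structure on $D_p$ has a multisection with divides of genus at most $k$, and $D_p$ has no positive allowable Lefschetz fibration with at most $k$ critical points.
\end{cor}

\begin{proof}
A multisection with divides of genus $g$ induces a contact Heegaard splitting of the boundary, and hence a supporting open book whose page has $-\chi=g-1$~\cite[Definition~1.1 and Section~2.1]{IS23}. A positive allowable Lefschetz fibration on $D_p$ with $j$ critical points induces an open book whose page has $-\chi=j-2$. In both cases the supported contact structure on $L(p,1)$ is fillable and therefore tight. By Theorem~\ref{thm:lens}, the number $m(p,1)=p$ is bounded in terms of $k$.
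\end{proof}

\begin{cor}
For every $k$ there is a lower bound on the Thurston--Bennequin invariants of the Legendrian unknots in the standard $3$-sphere that lie, with their contact framing, on a page $F$ of a supporting open book with $-\chi(F)\leq k$.
\end{cor}

\begin{proof}
Legendrian surgery on such an unknot with $\tb=1-p$ gives a tight contact structure on $L(p,1)$ that is supported by an open book with page $F$.
\end{proof}

\end{document}
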